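# A short proof of cone contraction for arbitrary sequences of dispersing billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demers and Liverani constructed a cone that is strictly contracted by long compositions of dispersing billiard maps, provided all the maps are close to one another. We give a short proof for the same cone, and we remove the closeness assumption. Exponential loss of memory follows for every sequence of tables with uniform geometric bounds. From billiard theory we use only the derivative of the collision map and the shape of its singularity set.

## 1. Results

### 1.1 Setting

Fix perimeters $l_1,\dots,l_\nu$ and constants $\tau_*,K_*,E_*>0$. A *table* consists of $\nu$ disjoint convex scatterers on $\mathbb T^2$ with these perimeters. Their boundaries, parametrized by arclength, have $C^3$ norm at most $E_*$ and curvature in $[K_*,1/K_*]$. All free flights have length in $[\tau_*,1/\tau_*]$.

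Let $\mathcal F$ be the set of collision maps of such tables. They act on
$$M=\bigsqcup_i(\mathbb R/l_i\mathbb Z)\times(-\pi/2,\pi/2)$$
and preserve the probability measure $\mu$ proportional to $\cos\varphi\,dr\,d\varphi$. For $T_1,T_2,\ldots\in\mathcal F$ put
$$F_n=T_n\circ\cdots\circ T_1,\qquad \mathcal L_nf=f\circ F_n^{-1}.$$
Functions on $M$ are real, Borel and bounded. Boundedness is no restriction: by Lebesgue differentiation, a function in the space $\mathcal A$ of [DL] is bounded by a single constant almost everywhere on every stable curve.

Put $s_+=K_*^{-1}+\tau_*^{-1}$ and $C_s=\sqrt{1+s_+^2}$. A *stable curve* $W$ is the graph of a $C^2$ function $\varphi_W(r)$ over an interval $I_W$, its *base*, with $s_W:=-\varphi_W'\in[K_*,s_+]$. Arclength is denoted by $\ell$.

### 1.2 The cone of [DL]

Fix $a\ge1$, an integer $k_0\ge1$, a sufficiently large $\bar B$, and exponents
$$0<\beta<\alpha\le\tfrac13,\qquad 0<q<\tfrac12,\qquad 0<\gamma\le\min(q,\alpha-\beta).$$
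The *strips* are $H_{\pm k}=\{(k+1)^{-2}\le\frac\pi2\mp\varphi\le k^{-2}\}$ for $k\ge k_0$, and the remaining region $H_0$.

For $0<\delta<\frac12$, let $\mathcal W^s_-(\delta)$ be the set of stable curves that lie in one strip and have curvature at most $\bar B$ and length at most $2\delta$. Let $\mathcal W^s(\delta)$ consist of those of length at least $\delta$. Let $\mathcal D_t(W)$ be the set of $\psi>0$ on $W$ such that $\log\psi$ is $t$-Hölder in arclength with constant $a$. Put
$$\Lambda_{W,\psi}f=\ell(W)\,\frac{\int_Wf\psi\,d\ell}{\int_W\psi\,d\ell}.$$
With $\psi$ ranging over $\mathcal D_\beta(W)$, define
$$m_-(f)=\inf_{W\in\mathcal W^s(\delta),\,\psi}\frac{\Lambda_{W,\psi}f}{\ell(W)},\qquad m_+(f)=\sup_{W\in\mathcal W^s(\delta),\,\psi}\frac{|\Lambda_{W,\psi}f|}{\ell(W)},\qquad N_s(f)=\sup_{W\in\mathcal W^s_-(\delta),\,\psi}\frac{|\Lambda_{W,\psi}f|}{\delta^{1-q}\ell(W)^q}.$$
Define also
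$$N_u(f)=\sup\frac{|\Lambda_{W_1,\psi_1}f-\Lambda_{W_2,\psi_2}f|}{\delta^{1-\gamma}d_{12}^\gamma},\qquad d_{12}=|\varphi_{W_1}-\varphi_{W_2}|_{C^1(I_{W_1}\cap I_{W_2})}+|I_{W_1}\triangle I_{W_2}|.$$
Here $W_1,W_2\in\mathcal W^s_-(\delta)$ lie in the same strip, their bases overlap, and $d_{12}\le\delta$. The functions $\psi_i\in\mathcal D_\alpha(W_i)$ are such that the measures $\psi_i\,d\ell$ have the same projection to $I_{W_1}\cap I_{W_2}$. The cone is
$$\mathcal C_{c,A,L}(\delta)=\{f:\ m_-(f)>0,\ \ m_+(f)\le Lm_-(f),\ \ N_s(f)\le Am_-(f),\ \ N_u(f)\le cAm_-(f)\}.$$
Functions with $N_s=0$ are identified with $0$. Write $f\preceq g$ if $g-f$ is in the cone or is $0$. The Hilbert distance between $f$ and $g$ is $\inf\{\log(t'/t): t,t'>0,\ tf\preceq g\preceq t'f\}$.

Throughout, $C\ge1$ and $\theta\in(0,1)$ are constants that may change from line to line. They depend only on the data fixed above, and never on the maps, on $n$, or on $c,A,L,\delta$.

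### 1.3 Statements

**Theorem A.** *Let $c,A,L>1$.*

*(a) Suppose $A\sqrt\delta\le1/20$, $0<\eta<1$ and $n\ge C\log\frac{cA}{\eta\delta}$. Then for all $T_1,\dots,T_n\in\mathcal F$,*
$$\mathcal L_n\mathcal C_{c,A,L}(\delta)\subset\mathcal C_{c',A',L'}(\delta)\quad\text{whenever}\quad L'\ge1+\eta,\ \ A'\ge2+\eta,\ \ c'A'\ge C_s+\eta.$$
*In particular, $\mathcal L_n\mathcal C_{c,A,L}(\delta)\subset\mathcal C_{\chi c,\chi A,\chi L}(\delta)$ for every $\chi>\max\{1/L,\,2/A,\,\sqrt{C_s/(cA)}\}$ and all large $n$, uniformly in the maps.*

*(b) Suppose $\max\{1/L,\,2/A,\,C_s/(cA)\}\le\chi<1$. In the Hilbert metric of $\mathcal C_{c,A,L}(\delta)$, every element of $\mathcal C_{\chi c,\chi A,\chi L}(\delta)$ is within distance*
$$\Delta=\log\Big(\frac{(1+\chi)^2}{(1-\chi)^2}\,\chi L\Big)$$
*of the function $1$. So the smaller cone has diameter at most $2\Delta$.*

**Theorem B.** *Let $\mathcal P$ be a partition of $M$ (mod 0) into open sets. Suppose the $\varepsilon$-neighbourhood of $\partial\mathcal P$ meets each $W\in\mathcal W^s_-(\delta)$ in length $O(\varepsilon)$, uniformly in $W$. Let $t\ge\gamma$. There is $C'=C'(\mathcal P,\delta,t)$ such that, for every sequence in $\mathcal F$, all $n\ge0$ and all $W\in\mathcal W^s(\delta)$,*
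$$\Big|\int_W(\mathcal L_nf-\mu(f))\,\psi\,d\ell\Big|\le C'\theta^n|f|_{C^t(\mathcal P)}|\psi|_{C^1(W)},$$
$$\Big|\int_M(\mathcal L_nf-\mu(f))\,\psi\,d\mu\Big|\le C'\theta^n|f|_{C^t(\mathcal P)}|\psi|_{C^1(M)},$$
*where $|f|_{C^t(\mathcal P)}=\sup_{P\in\mathcal P}|f|_{C^t(P)}$.*

### 1.4 Previous work, and what is new

For one table, mixing is due to Sinai [S] and exponential mixing to Young [Y]. There are also proofs by coupling [CM, Ch. 7] and by spectral theory [DZ11, DZ13]. Stenlund, Young and Zhang [SYZ] treated slowly moving scatterers.

The strongest previous result that I know is that of Demers and Liverani. Their main theorem [DL, Theorem 2.3] gives cone contraction when $T_1,\dots,T_n$ all lie in a small neighbourhood of one map. Their Theorems 2.7 and 2.8 give loss of memory for *admissible* sequences, which are concatenations of long blocks of this kind. Admissibility is still assumed in [DL25], and the survey [DL26] outlines the same proof.

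Theorem B implies their Theorems 2.7 and 2.8 by the triangle inequality. Theorem A covers their whole parameter range:

- Their §5.3 requires $A>4L$ and $cA>2C_s$.
- Their condition $\delta\le\delta_0^2$ and the inequality in their Remark 6.9 give $A\sqrt\delta\le1/48$.
- In (b) they assume $\chi>\max\{1/2,1/L\}$ and $\delta+C_s\le\chi cA$.

As in [DL], the waiting time is $O(\log\frac1\delta)$, with a constant that is not explicit. One correction is needed. The number $\Delta$ is called a diameter in [DL], but their proof, like ours, bounds the distance to $1$. The diameter can exceed $\Delta$, as we show at the end of §5.

**The new result** is that no closeness or admissibility is needed.

**The new proof** has three steps.

1. We parametrize stable curves by $\varphi$ and use linear spaces of test functions. The one-step Jacobian is then uniformly Lipschitz, even at grazing collisions. This gives Lasota–Yorke inequalities without strips or distortion bounds (§§2–3).
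2. If uniform mixing failed, some nontrivial set would have bounded perimeter at all times. This is impossible, because every curve is stretched in the future or in the past (§4). This step replaces Sinai's mixing theorem, invariant manifolds, Cantor rectangles, the perturbation estimates, and the two-scale and mass-matching arguments of [DL, §6].
3. Hence $\mathcal L_nf/\mu(f)$ tends to $1$, which is an interior point of the target cone (§5). No cone parameter has to be followed through the dynamics.

The norms and the splitting into matched and unmatched arcs are adapted from [DL08, DZ11]. Lemma 1 is a form of Chernov's one-step expansion [CM, Lemma 5.56], and Lemma 2 uses the variation argument of [LY]. Comparing past and future in §4 is in the spirit of Hopf's argument. A relation between such norms and the cone is noted in [DL] and developed in [DL26]. We prove everything that we need from these sources. The results we quote are (B1) and (B2) below, and textbook facts about sets of finite perimeter, stated in §4.

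## 2. Stable curves

For $T\in\mathcal F$, let $S^+$ and $S^-$ be the sets of points whose next, respectively previous, collision is tangential. The following elementary facts need only $C^2$ boundaries.

**(B1)** [CM, Ch. 2, formula (2.26)] The map $T:M\setminus S^+\to M\setminus S^-$ is a $\mu$-preserving diffeomorphism, with one derivative fewer than the boundary. It is conjugate to $T^{-1}$ by $\varphi\mapsto-\varphi$. Write $(r_1,\varphi_1)=T(r,\varphi)$, let $\tau$ be the flight length, and let $K,K_1$ be the curvatures at its ends. Then
$$K\,dr+d\varphi=K_1dr_1-d\varphi_1=-\frac{\cos\varphi\,dr+\cos\varphi_1\,dr_1}{\tau},\qquad |d\tau|\le|dr|+|dr_1|.\tag{1}$$

**(B2)** [CM, Ch. 4, in particular Proposition 4.47] The set $S^-$ is covered by at most $C$ arcs of class $C^1$ with slopes in $[K_*,s_+]$. They consist of the rays tangent to one of the boundedly many scatterers within reach. Each point of $S^-$ lies on a continuous increasing curve in $S^-$ that runs from $\varphi=-\pi/2$ to $\varphi=\pi/2$. When a stable curve crosses $S^-$, the backward rays on one side of the crossing hit the touched scatterer, so $\cos\varphi\circ T^{-1}\to0$ on that side.

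Put $d\varphi_1=-s_1dr_1$ in (1), with $s_1\in[K_*,s_+]$, and let $D=\cos\varphi_1+\tau(K_1+s_1)$. We get $dr_1=-D^{-1}\cos\varphi\,dr$ and $d\varphi=-s\,dr$, where
$$s=K+\frac{(K_1+s_1)\cos\varphi}{D},\qquad J:=\Big|\frac{d\varphi_1}{d\varphi}\Big|=\Theta\cos\varphi,\qquad\Theta=\frac{s_1}{sD}.$$
Both $s$ and $\Theta$ are smooth positive functions of $s_1$ and $\xi=(\tau,K,K_1,\varphi,\varphi_1)$, which range over a compact box. Moreover $s\in[K_*,s_+]$, and
$$0\le\frac{\partial\log s}{\partial\log s_1}=\frac{J\cos\varphi_1}{D}\le J\le\frac{s-K}{s}\le\lambda:=1-\frac{K_*}{s_+}<1.\tag{2}$$

From now on we measure along stable curves with $\varphi$. Thus $|W|$ is the height of $W$, and $\int_W$ means integration against $|d\varphi|$ unless another measure is shown. For $0\le t\le1$ let $\|\rho\|_t=\sup|\rho|+[\rho]_t$, where $[\rho]_t$ is the $t$-Hölder constant in $\varphi$ and $[\rho]_0$ is the oscillation. These norms are submultiplicative.

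Let $\mathcal W_B$ be the set of stable curves with $[\log s_W]_1\le B$. There is no restriction on length or on strips. Along the preimage of a stable curve, $\xi$ is uniformly Lipschitz in $\varphi$. So by (2), $T^{-1}$ sends curves of $\mathcal W_B$ to finite unions of curves of $\mathcal W_{\lambda B+C_0}$, where $C_0$ depends only on $\mathcal F$.

Put $B_0=2C_0/(1-\lambda)$. "Sufficiently large $\bar B$" means that all curves of $\mathcal W_{B_0}$ have curvature at most $\bar B$. Fix $B\ge B_0$ so that $\mathcal W:=\mathcal W_B$ contains all stable curves of curvature at most $\bar B$. The class $\mathcal W$ is backward invariant.

For $W\in\mathcal W$, let $\mathcal G_n(W)$ be the set of smooth pieces of $F_n^{-1}W$, cut only at singularities. On $V\in\mathcal G_n(W)$ let $J_V$ be the Jacobian of $F_n$, and put $\rho_V=J_V\cdot\rho\circ F_n$. Then
$$\int_W\mathcal L_nf\cdot\rho=\sum_{V\in\mathcal G_n(W)}\int_Vf\rho_V,\qquad[\rho\circ F_n]_t\le\lambda^{tn}[\rho]_t\ \text{ on each }V.\tag{3}$$

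**Lemma 1.** *The set $\mathcal G_1(W)$ has at most $C$ elements. Each satisfies $\|J_V\|_1\le C$ and $|V|\le C|W|^{1/2}$. If $|W|\le1/C$, all but at most one of them have $\inf J_V=0$.*

*Proof.* The first two bounds follow from (B2) and $J=\Theta\cos\varphi$. The third follows from $|W|\ge\int_VJ_V\ge|V|^2/C$. If $S^-$ cuts $W$ at $k$ interior points, there are $k+1$ pieces, and by (B2) at least $k$ of their ends lie on $\cos\varphi=0$. If $|W|$ is small, then $|V|<\pi$, so no piece has two such ends. ∎

**Lemma 2 (growth).** *We have $\sum_{V\in\mathcal G_n(W)}\|J_V\|_1\le C$. Hence $\sum_V\|\rho_V\|_t\le C(\sup|\rho|+\lambda^{tn}[\rho]_t)$.*

*Proof.* For a Lipschitz function $\rho\ge0$ on $W$, let $\operatorname{var}\rho$ be the total variation of its extension by zero. It dominates $\sup\rho$, and it does not increase under restriction to a subarc. By Lemma 1 there is a constant $\delta_1>0$ such that, for $|W|\le\delta_1$,
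$$\sum_{V\in\mathcal G_1(W)}\operatorname{var}\rho_V\le\sum_V(\inf J_V+C|V|)\operatorname{var}\rho\le(\lambda+C|W|^{1/2})\operatorname{var}\rho\le\theta\operatorname{var}\rho.$$
If $|W|>\delta_1$, divide $W$ into arcs of height between $\delta_1/4$ and $\delta_1/2$. In each arc choose a point where $\rho$ is at most its mean. Cutting $W$ at the chosen points leaves pieces of height at most $\delta_1$ and adds at most $8\delta_1^{-1}\int_W\rho$ to the variation. So in all cases
$$\sum_{V\in\mathcal G_1(W)}\operatorname{var}\rho_V\le\theta\operatorname{var}\rho+C\int_W\rho.$$
The total integral is conserved. Iterating from $\rho=1$ gives $\sum_{V\in\mathcal G_n(W)}\sup J_V\le C$ for all $n$, all $W$ and all sequences.

Now $J_V$ is a product of $n$ one-step Jacobians. The factor belonging to $T_k$ has derivative at most $C\lambda^{k-1}$ along $V$. The other factors form a Jacobian of $F_{k-1}$ and a Jacobian of $T_n\circ\dots\circ T_{k+1}$. Apply the product rule and sum over the pieces, using the bound just proved for both Jacobians and the fact that $T_k^{-1}$ makes at most $C$ pieces. This gives $\sum_V[J_V]_1\le C\sum_k\lambda^{k-1}\le C$. The last assertion follows from (3). ∎

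Suppose $W,\widetilde W\in\mathcal W$ have the same base. Let $p:W\to\widetilde W$ be the vertical projection, and put
$$d(W,\widetilde W)=\max\{\sup|\varphi_W-\varphi_{\widetilde W}|,\ b\sup|\log s_W-\log s_{\widetilde W}|\}.$$
The constant $b>0$ is chosen in the next proof. Let $\sigma=(1+\lambda)/2$.

**Lemma 3 (matching).** *Let $d(W,\widetilde W)\le\varepsilon$. One can remove from each curve at most $C$ arcs of height at most $C\varepsilon$, so that the preimages under $T$ of the remaining arcs form pairs $U,\widetilde U$ with a common base and*
$$d(U,\widetilde U)\le\sigma\varepsilon,\qquad|Tx-Tpx|+|\Theta_U(x)-\Theta_{\widetilde U}(px)|\le C\varepsilon\quad(x\in U).$$
*Each $V\in\mathcal G_1(W)$ contains at most one $U$.*

*Proof.* Take a component of $W\setminus S^-$, and let $I$ be the interior of its base. The rectangle $R=I\times\varphi_W(I)$ avoids $S^-$. Otherwise the increasing curve given by (B2) would cross this component, which joins opposite corners of $R$. So $T^{-1}$ is smooth on $R$.

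Setting $dr=0$ in (1) shows that the level curves of $r\circ T^{-1}$ in $R$ have positive slope $K_1+\cos\varphi_1/\tau$. It also shows that $|d\varphi|\le\lambda|d\varphi_1|$ along them.

Let $y\in W$ lie over $I$, at horizontal distance more than $\varepsilon/K_*$ from its ends. The diamond $|\Delta\varphi_1|+K_*|\Delta r_1|\le\varepsilon$ around $y$ lies in $R$. Along the level curve through $y$, the function $\varphi_1-\varphi_{\widetilde W}(r_1)$ is monotone and changes by at least $|\Delta\varphi_1|+K_*|\Delta r_1|$. Its modulus at $y$ is at most $\varepsilon$. So the level curve meets $\widetilde W$ at a point $\tilde y$ of the diamond.

By transversality, $\tilde y$ depends continuously on $y$. So the points $y$ and $\tilde y$ fill two arcs, whose bases miss at most $2\varepsilon/K_*$ at each end of $I$. Let $U,\widetilde U$ be their preimages. They have the same base, and their vertical distance is at most $\lambda\varepsilon$.

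At paired points, $\xi$ differs by $O(\varepsilon)$ and $\log s_1$ differs by at most $\varepsilon/b+O(\varepsilon)$, with implied constants independent of $b$. By (2), $\log s$ differs by at most $\lambda\varepsilon/b+O(\varepsilon)$. Fix $b$ so small that this is at most $\sigma\varepsilon/b$. The bound on $\Theta$ follows from its smoothness. ∎

## 3. Lasota–Yorke inequalities

Taking suprema over curves in $\mathcal W$ and test functions $\rho$, define
$$|f|_w=\sup\frac{|\int_Wf\rho|}{\|\rho\|_1},\qquad\|f\|_s=\sup\frac{|\int_Wf\rho|}{|W|^q\|\rho\|_\beta},\qquad\|f\|_u=\sup\frac{|\int_W(f-f\circ p)\rho|}{d(W,\widetilde W)^\gamma\|\rho\|_\alpha},$$
and $\|f\|=\|f\|_s+\|f\|_u$. We have $|f|_w\le C\|f\|$, and Lipschitz functions have finite norm.

Everything in this section except Proposition 4(iii) also holds for the *Lipschitz exponents* $(\alpha,\beta,\gamma,q)=(1,0,1,1)$. We use that case once, in Proposition 5.

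**Comparing two curves.** Suppose that $0<\varepsilon\le C$ and
$$d(W,\widetilde W)\le C\varepsilon,\qquad\|\rho\|_\alpha+\|\tilde\rho\|_\alpha\le C,\qquad|\rho-\tilde\rho\circ p|\le C\varepsilon^\alpha.$$
Then
$$\Big|\int_W(f\circ p)\rho-\int_{\widetilde W}f\tilde\rho\Big|\le C\varepsilon^\gamma\|f\|_s,\qquad\text{and so}\qquad\Big|\int_Wf\rho-\int_{\widetilde W}f\tilde\rho\Big|\le C\varepsilon^\gamma\|f\|.\tag{4}$$
Indeed, $\int_W(f\circ p)\rho=\int_{\widetilde W}f\,p_*\rho$, where $p_*\rho=(\rho s_W)\circ p^{-1}/s_{\widetilde W}$. The function $u=p_*\rho-\tilde\rho$ has $\sup|u|\le C\varepsilon^\alpha$ and $[u]_\alpha\le C$. Thus $|u(x)-u(y)|\le C\min(\varepsilon,|x-y|)^\alpha$, and $\|u\|_\beta\le C\varepsilon^{\alpha-\beta}$.

Since $q\ge\gamma$, the second bound in (4) persists if the curves have additional end arcs of height at most $C\varepsilon$. Extend $f$ by zero to $|\varphi|\ge\pi/2$, and apply this to $W$ and $(W+z)\cap M$. We obtain
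$$|f(\cdot+z)-f|_w\le C|z|^\gamma\|f\|\qquad(z\in\mathbb R^2,\ |z|\le1).\tag{5}$$

**Integrals over $M$.** Segments of slope $-1$ belong to $\mathcal W$, because $K_*\le1\le s_+$, and they foliate $M$. For Lipschitz $g$, Fubini's theorem, (3) and Lemma 2 give
$$\Big|\int fg\,dr\,d\varphi\Big|\le C|f|_w(\sup|g|+\operatorname{Lip}g),\qquad\Big|\int f\cdot g\circ F_n\,d\mu\Big|\le C|f|_w(\sup|g|+\lambda^n\operatorname{Lip}g).\tag{6}$$

**Proposition 4.** *For every sequence in $\mathcal F$:*

*(i) $|\mathcal L_nf|_w\le C|f|_w$;*

*(ii) $\|\mathcal L_nf\|_u\le C\theta^n\|f\|_u+C\sum_{k=0}^n\theta^{n-k}\|\mathcal L_kf\|_s$;*

*(iii) $\|\mathcal L_nf\|\le C\theta^n\|f\|+C|f|_w$.*

*Proof.* (i) This follows from (3) and Lemma 2.

(ii) Let $\Omega_\varepsilon(f;W,\rho)$ be the supremum of $|\int_{W'}(f-f\circ p)\rho|$ over subarcs $W'\subset W$ and curves $\widetilde W$ with $d(W',\widetilde W)\le\varepsilon$. We claim that
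$$\Omega_\varepsilon(\mathcal L_1f;W,\rho)\le\sum_{V\in\mathcal G_1(W)}\Omega_{\sigma\varepsilon}(f;V,\rho_V)+C\varepsilon^\gamma\|\rho\|_\alpha(\|f\|_s+\|\mathcal L_1f\|_s).\tag{7}$$
Let $\|\rho\|_\alpha=1$ and $\tilde\rho=p_*\rho$. We must compare $\int_{W'}\mathcal L_1f\cdot\rho$ with $\int_{\widetilde W}\mathcal L_1f\cdot\tilde\rho$. Apply Lemma 3. The removed arcs contribute at most $C\varepsilon^q\|\mathcal L_1f\|_s$.

Each pair contributes $\int_Uf\rho_U-\int_{\widetilde U}f\tilde\rho_{\widetilde U}$. By Lemmas 1 and 3, these two test functions satisfy the hypotheses of (4). So the contribution differs from $\int_U(f-f\circ p)\rho_U$ by at most $C\varepsilon^\gamma\|f\|_s$. Distinct arcs $U$ lie in distinct $V\in\mathcal G_1(W)$, which proves (7).

Now iterate (7) $n$ times. At each stage the $\alpha$-norms of the test functions sum to at most $C\|\rho\|_\alpha$, by Lemma 2. At the end use $\Omega_{\sigma^n\varepsilon}(f;V,\rho_V)\le(\sigma^n\varepsilon)^\gamma\|\rho_V\|_\alpha\|f\|_u$. This gives (ii) with $\theta=\sigma^\gamma$.

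(iii) Let $\|\rho\|_\beta=1$. For $V\in\mathcal G_1(W)$ we have $\|J_V\|_\beta\le\inf J_V+C|V|^{1-\beta}$ and $\inf J_V\le\min(\lambda,|W|/|V|)$. Since $q+\beta<1$, Lemma 1 gives a constant $\delta_2>0$ such that, for $|W|\le\delta_2$,
$$\sum_{V\in\mathcal G_1(W)}|V|^q\|J_V\|_\beta\le\lambda^{1-q}|W|^q+C|W|^{(1+q-\beta)/2}\le\theta|W|^q.$$
For such $W$, apply this to the last map $T_n$ to get $|\int_W\mathcal L_nf\cdot\rho|\le\theta|W|^q\|\mathcal L_{n-1}f\|_s$.

Suppose instead that $|W|>\delta_2$. On each $V\in\mathcal G_n(W)$, write $\rho\circ F_n$ as a constant of modulus at most $1$ plus a function of $\beta$-norm at most $C\lambda^{\beta n}$. Lemma 2 gives $|\int_W\mathcal L_nf\cdot\rho|\le C|f|_w+C\lambda^{\beta n}\|f\|_s$. Hence
$$\|\mathcal L_nf\|_s\le\max\{\theta\|\mathcal L_{n-1}f\|_s,\ C|f|_w+C\lambda^{\beta n}\|f\|_s\}.$$
By induction, $\|\mathcal L_nf\|_s\le C\theta^n\|f\|_s+C|f|_w$. Insert this in (ii). ∎

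## 4. Uniform mixing

The *essential boundary* $\partial^eE$ of a set $E\subset M$ consists of the points where $E$ has neither density $0$ nor density $1$. Local diffeomorphisms preserve it.

We use the theorem of De Giorgi and Federer [AFP, Theorems 3.59 and 3.61]: if the distributional gradient $D1_E$ is a locally finite measure, then $\partial^eE$ is countably rectifiable, and $|D1_E|$ is length measure $\mathcal H^1$ on $\partial^eE$. We also use change of variables on rectifiable sets, and the fact that two rectifiable sets have the same tangent at $\mathcal H^1$-almost every common point [AFP, Ch. 2].

**Proposition 5.** *Let $\Phi_j$ be a composition of $n_j$ maps of $\mathcal F$, where $n_j\to\infty$. If $\mu(\Phi_jE\,\triangle\,E)\to0$, then $\mu(E)\in\{0,1\}$.*

*Proof.* **Step 1: a limiting sequence.** Extend the maps that make up $\Phi_j$ periodically to a sequence $(T_{j,k})_{k\in\mathbb Z}$. Pass to a subsequence in $j$ along which, for every $k$, the table of $T_{j,k}$ converges in $C^2$. The limit tables obey the same bounds on curvature and free flights, so their maps $T_k$ satisfy (B1) and (B2).

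A transversal first collision is stable under perturbation, so $T_{j,k}^{\pm1}\to T_k^{\pm1}$ almost everywhere. All these maps preserve $\mu$, so their composition operators converge strongly on $L^2(\mu)$.

Define $E_k$ for $k\in\mathbb Z$ by $E_0=E$ and $E_k=T_kE_{k-1}$ (mod 0). Fix $k$, and put
$$h=1_{E_k},\qquad P_j=T_{j,k}\circ\dots\circ T_{j,1-n_j},\qquad Q_j=T_{j,n_j}\circ\dots\circ T_{j,k+1}.$$
The evolutions from time $-n_j$ to $0$ and from time $0$ to $n_j$ both equal $\Phi_j$. Therefore
$$1_E\circ P_j^{-1}\to h\quad\text{and}\quad1_E\circ Q_j\to h\quad\text{in }L^2(\mu).\tag{8}$$

**Step 2: bounded perimeter.** Let $g:M\to[0,1]$ be Lipschitz, and let $u_j=g\circ P_j^{-1}$. Use the Lipschitz exponents, for which $\|\cdot\|_s\le\sup|\cdot|$. Proposition 4(ii) gives $\|u_j\|\le C+o(1)$ as $j\to\infty$. By (5) and (6),
$$\Big|\int\big(u_j(\cdot+z)-u_j\big)\cdot g\circ Q_j\,d\mu\Big|\le(C+o(1))|z|,$$
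where $C$ depends neither on $g$ nor on $k$.

Let $j\to\infty$, and then let $g\to1_E$ in measure. By (8), and because $\mu$ is equivalent to Lebesgue measure, we obtain
$$\mu\{x\in E_k:\ x+z\notin E_k\}=\Big|\int(h(\cdot+z)-h)\,h\,d\mu\Big|\le C|z|.$$
The same argument applies to $M\setminus E$. Hence $\int|h(\cdot+z)-h|\,d\mu\le C|z|$. Dividing by $|z|$ and letting $z\to0$ along the two axes shows that $Dh$ is a locally finite measure on $M$, with
$$\int_{\partial^eE_k}\cos\varphi\,d\mathcal H^1\le C\qquad\text{for all }k\in\mathbb Z.\tag{9}$$

**Step 3: zero perimeter.** By (1), a nonzero vector with $dr_1\,d\varphi_1\le0$ has a preimage with $dr\,d\varphi<0$ and
$$\cos\varphi\,|dr|\ge(1+\tau_*K_*)\cos\varphi_1\,|dr_1|+\tau_*|d\varphi_1|.$$
So $\cos\varphi\,|dr|$ tends to infinity along the backward orbit of such a vector. By time reversal, vectors with $dr\,d\varphi\ge0$ behave in the same way forwards, and their images have positive slope.

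Let $\Gamma$ be the part of $\partial^eE_0$ where the tangent satisfies $dr\,d\varphi\le0$. The points with a singular backward orbit lie on forward images of the sets $S^-$, hence on countably many $C^1$ curves of positive slope. These curves are transversal to $\Gamma$, so they meet it in a set of zero length.

Away from that set, the $k$-step backward map is injective and a local diffeomorphism, and it sends $\Gamma$ into $\partial^eE_{-k}$. Write it as $(r_{-k},\varphi_{-k})$. Then (9) gives
$$\int_\Gamma\cos\varphi_{-k}\,|dr_{-k}|\le C\qquad(k\ge1).$$
The density of the integrand with respect to length tends to infinity. By Fatou's lemma, $\Gamma$ has zero length. Forward iteration shows the same for the rest of $\partial^eE_0$. Thus $D1_{E_0}=0$, and likewise $D1_{E_1}=0$.

**Step 4: connectedness.** On the component of $M$ belonging to scatterer $i$, the functions $1_{E_0}$ and $1_{E_1}$ are almost everywhere equal to constants $e_0(i)$ and $e_1(i)$. If an open set of flights in the table of $T_1$ leads from $i$ to $i'$, then $e_0(i)=e_1(i')$.

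Given $i$, unfold this table to the plane. Choose a line tangent to a copy of scatterer $i$ and to no other scatterer; this excludes only countably many tangents. By finite horizon, the line meets first scatterers $i^-$ and $i^+$ on the two sides of the tangency. Small perturbations give open sets of flights $i^-\to i$, $i^-\to i^+$ and $i\to i^+$. Hence
$$e_1(i)=e_0(i^-)=e_1(i^+)=e_0(i).$$
So $e_0=e_1$, and this value is preserved along nontangential flights. If both values occurred, a shortest segment between scatterers of different values would be such a flight. Thus $e_0$ is constant. ∎

We return to the exponents of §1.2.

**Proposition 6.** *For every sequence in $\mathcal F$, $\ \|\mathcal L_nf-\mu(f)\|\le C\theta^n\|f\|$.*

*Proof.* Let $f^\varepsilon$ be the convolution of $f$ with a smooth probability density supported in $|z|\le\varepsilon$. By (5) and (6),
$$|f-f^\varepsilon|_w\le C\varepsilon^\gamma\|f\|,\qquad|f^\varepsilon|_{C^1}\le C_\varepsilon|f|_w.\tag{10}$$
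By Arzelà–Ascoli, the ball $\{\|f\|\le1\}$ is totally bounded for $|\cdot|_w$, with finite nets made of Lipschitz functions. We claim that
$$\omega_n:=\sup\{|\mathcal L_nf|_w:\ \|f\|\le1,\ \mu(f)=0,\ T_1,\dots,T_n\in\mathcal F\}\longrightarrow0.$$
By these nets, Proposition 4(i) and the bound $|\mu(f)|\le C|f|_w$, it suffices to treat one Lipschitz $f$ with $\mu(f)=0$, uniformly over sequences.

Suppose that $|\mathcal L_nf|_w\ge\eta>0$ for arbitrarily long sequences. By Proposition 4, all the intermediate functions $\mathcal L_kf$, $k\le n$, are uniformly bounded in $\|\cdot\|$ and satisfy $|\mathcal L_kf|_w\ge\eta/C$. For each $j$, apply the pigeonhole principle to the times $0,j,2j,\dots$ of a long enough sequence. This gives an intermediate function $f_j$ and a composition $\Phi_j$ of at least $j$ maps such that
$$|f_j\circ\Phi_j^{-1}-f_j|_w\le1/j.$$
We have $\sup|f_j|\le\sup|f|$. Pass to a subsequence along which $(f_j)$ is Cauchy for $|\cdot|_w$ and converges weakly in $L^2(\mu)$ to a bounded function $h$. For Lipschitz $g$, (6) gives
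$$\Big|\int(f_i\circ\Phi_j^{-1}-f_j)\,g\,d\mu\Big|\le C_g\big(|f_i-f_j|_w+1/j\big).$$
Let $i\to\infty$, and then $j\to\infty$. We find that $h\circ\Phi_j^{-1}\to h$ weakly in $L^2(\mu)$. These functions all have the same $L^2$ norm as $h$, so the convergence is strong.

Proposition 5 now applies to $E=\{h>t\}$ whenever $\mu(h=t)=0$. So $h$ is constant, and $h=0$ because $\mu(h)=0$. Then $f_j^\varepsilon\to0$ pointwise for each $\varepsilon$, and uniformly by equicontinuity. By (10), $|f_j|_w\to0$. This contradicts $|f_j|_w\ge\eta/C$ and proves the claim.

For $\mu(f)=0$, Proposition 4(iii) gives
$$\|\mathcal L_{2n}f\|\le C\theta^n\|\mathcal L_nf\|+C|\mathcal L_nf|_w\le C(\theta^n+\omega_n)\|f\|.$$
Fix $n$ so that the last factor is at most $\frac12$, and iterate. ∎

## 5. The cone

The cone tests functions only on curves inside single strips. The next lemma shows that this restriction disappears after a bounded number of collisions. Let $\|\cdot\|_{B'}$ be the norm $\|\cdot\|$ computed with the class $\mathcal W_{B'}$. Let $\|\cdot\|^H_{B'}$ be the same norm restricted to curves, and pairs of curves, that lie in one strip.

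**Lemma 7.** *There is a constant $n_0$ such that $\|\mathcal L_{n_0}f\|\le C\|f\|^H_{B_0}$.*

*Proof.* The iterates of $B$ under $B'\mapsto\lambda B'+C_0$ decrease to $B_0/2$. So it suffices to show, for $B_0/2\le B'\le B$, that $\|f\|^H_{\lambda B'+C_0}\le1$ implies $\|\mathcal L_1f\|_{B'}\le C$.

Put $w_k=(1+|k|)^{-2}$. On $H_k$, $\cos\varphi$ is comparable to $w_k$. Also $\|\cos\varphi\|_\alpha\le Cw_k$ there, because $H_k$ has height $O(w_k^{3/2})$ and $\alpha\le1/3$.

Let $\|\rho\|_\beta\le1$. For $V\in\mathcal G_1(W)$ put $V_k=V\cap H_k$. Since $J=\Theta\cos\varphi$, we have $\|\rho_V\|_\beta\le Cw_k$ on $V_k$, and $w_k|V_k|\le C|TV_k|$. By Hölder's inequality,
$$\Big|\int_W\mathcal L_1f\cdot\rho\Big|\le C\sum_{V,k}w_k|V_k|^q\le C\Big(\sum_{V,k}w_k\Big)^{1-q}\Big(\sum_{V,k}w_k|V_k|\Big)^q\le C|W|^q.$$
This bounds the $s$-norm.

For the $u$-norm, let $d(W,\widetilde W)=\varepsilon$, $\|\rho\|_\alpha\le1$ and $\tilde\rho=p_*\rho$, and apply Lemma 3. The removed arcs contribute at most $C\varepsilon^q$, by the bound just proved. For a matched pair, the bases of $U\cap H_k$ and $\widetilde U\cap H_k$ differ by at most $C\varepsilon$. On these arcs, $\rho_U/w_k$ and $\tilde\rho_{\widetilde U}/w_k$ satisfy the hypotheses of (4), with end arcs allowed, and the proof of (4) stays inside $H_k$. So the pair contributes at most $C\varepsilon^\gamma\sum_kw_k\le C\varepsilon^\gamma$. ∎

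Combining Lemma 7 with Proposition 6 gives
$$\|\mathcal L_nf-\mu(f)\|\le C\theta^n\|f\|^H_{B_0}\qquad(n\ge n_0).\tag{11}$$

**Proof of Theorem B.** We may assume $t=\gamma$ and $|f|_{C^t(\mathcal P)}=1$. Consider two curves of $\mathcal W_{B_0}$ in one strip, at distance $\varepsilon$. Then $|f-f\circ p|\le\varepsilon^\gamma$ outside the $2\varepsilon$-neighbourhood of $\partial\mathcal P$. That neighbourhood meets the curve in length at most $C'\varepsilon$. The $s$-norm is at most $C\sup|f|$, so $\|f\|^H_{B_0}\le C'$.

By (11), $|\mathcal L_nf-\mu(f)|_w\le C'\theta^n$ for $n\ge n_0$. For $n<n_0$ this holds because $f$ is bounded. The two assertions follow from the definition of $|\cdot|_w$ and from (6). ∎

**Lemma 8.** *We have $N_s(f)+N_u(f)\le C\delta^{-2}\|f\|$ and $\|f\|^H_{B_0}\le C\delta^{-2}(N_s(f)+N_u(f))$.*

*Proof.* On curves of $\mathcal W$, the ratios of $d\ell$, $dr$ and $|d\varphi|$ are uniformly bounded and Lipschitz. For curves with a common base, $d$ and $d_{12}$ are comparable. After multiplication by a constant, any $\psi\in\mathcal D_t(W)$ satisfies $\psi\ge1/C$ and $\|\psi\|_t\le C$. In particular, $N_s(f)\le C\delta^{-1}\|f\|_s$.

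Take $(W_i,\psi_i)$ as in the definition of $N_u$, and normalize both $\psi_i$ in this way with the same constant. Let $a_i$ be the average of $\psi_i$, and let $\Lambda_i=\Lambda_{W_i,\psi_i}f$. The two lengths differ by at most $Cd_{12}$, and so do the two integrals $\int\psi_i\,d\ell$. Thus
$$|a_1-a_2|\le C\min\{1,d_{12}/\ell(W_2)\}\le C(d_{12}/\ell(W_2))^q,$$
and
$$\Big|\int_{W_1}f\psi_1\,d\ell-\int_{W_2}f\psi_2\,d\ell-a_1(\Lambda_1-\Lambda_2)\Big|=|a_1-a_2|\,|\Lambda_2|\le Cd_{12}^qN_s(f).\tag{12}$$
The two integrals differ by at most $Cd_{12}^\gamma\|f\|$: use $\|f\|_u$ over the common base and $\|f\|_s$ on the end arcs. This proves the first inequality.

For the second, cut a given curve or pair into at most $C/\delta$ pieces whose bases have length at most $\delta/C$. Let $\|\rho\|_t\le1$, where $t=\beta$ or $t=\alpha$. On each piece write
$$\rho\,|d\varphi|=(C_1+\rho s_W)\,dr-C_1\,dr,$$
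with $C_1$ a large constant. The piece is short and $\log(d\ell/dr)$ is uniformly Lipschitz. So both terms have the form $\psi\,d\ell$ with $\psi\in\mathcal D_t$, and the same is true of their vertical projections to $\widetilde W$.

Summing over the pieces bounds the $s$-part of the norm by $C\delta^{-1}N_s(f)$. For pairs with $d(W,\widetilde W)\le\delta/C$, (12) bounds the $u$-quotient by $C\delta^{-1}(N_s(f)+N_u(f))$. For the other pairs, use the $s$-bound on each curve, which costs a further factor $C\delta^{-\gamma}$. ∎

**Lemma 9.** *If $A\sqrt\delta\le1/20$ and $f\in\mathcal C_{c,A,L}(\delta)$, then $\mu(f)\ge m_-(f)/2$.*

*Proof.* Normalize $m_-(f)=1$. Let $\Gamma$ be a segment of slope $-1$ that crosses $M$. Cut it by the strips. Then cut each piece of length at least $\delta$ into arcs of length between $\delta$ and $2\delta$.

On each resulting arc $V$ put $e=\ell(V)^{1/2}$. Both $e$ and $\cos\varphi+e$ belong to $\mathcal D_\beta(V)$, because $x/e\le x^{1/2}\le x^\beta$ for $0\le x\le\ell(V)$. We test $f-1$ against these two functions and subtract.

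If $\ell(V)\ge\delta$, this gives $\int_V(f-1)\cos\varphi\,d\ell\ge-Ae\,\ell(V)$. Otherwise $V=\Gamma\cap H_k$ with $k\ne0$, and both $\cos\varphi$ and $e$ are at most $2|k|^{-3/2}$. Then $N_s(f)\le A$ gives $|\int_V(f-1)\cos\varphi\,d\ell|\le12A\delta|k|^{-3/2}$. Summing,
$$\int_\Gamma(f-1)\cos\varphi\,d\ell\ge-2\pi A\sqrt\delta-72A\delta>-\sqrt2=-\frac12\int_\Gamma\cos\varphi\,d\ell.$$
Now integrate over the segments $\Gamma$. ∎

**Proof of Theorem A.** In the definition of $N_u$ we have $|\ell(W_1)-\ell(W_2)|\le C_sd_{12}$. Therefore
$$m_\pm(1)=1,\qquad N_s(1)\le2,\qquad N_u(1)\le C_s.\tag{13}$$

(a) Let $f\in\mathcal C_{c,A,L}(\delta)$ and $n\ge n_0$, and write $\mathcal L_nf=\mu(f)(1+g)$. By (11) and Lemmas 8 and 9,
$$\kappa:=N_s(g)+N_u(g)\le CcA\delta^{-4}\theta^n.$$
Since $m_+(g)\le N_s(g)$, (13) gives
$$m_-(1+g)\ge1-\kappa,\quad m_+(1+g)\le1+\kappa,\quad N_s(1+g)\le2+\kappa,\quad N_u(1+g)\le C_s+\kappa.$$
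So $1+g\in\mathcal C_{c',A',L'}(\delta)$ as soon as $\kappa\le\eta/C$. This holds for $n\ge C\log\frac{cA}{\eta\delta}$.

(b) Consider the seminorm $N=\max\{m_+/L,\ N_s/A,\ N_u/(cA)\}$. Then $f\succeq0$ exactly when $N(f)\le m_-(f)$. By (13), $N(1)\le\chi$. If $f\in\mathcal C_{\chi c,\chi A,\chi L}(\delta)$, then $N(f)\le\chi m_-(f)$. Put
$$t=\frac{1-\chi}{1+\chi}\,m_-(f),\qquad t'=\frac{1+\chi}{1-\chi}\,m_+(f).$$
Then
$$N(f-t)\le\chi(m_-(f)+t)=m_-(f)-t=m_-(f-t),$$
$$N(t'-f)\le\chi(t'+m_+(f))=t'-m_+(f)=m_-(t'-f).$$
Thus $t\preceq f\preceq t'$, and $\log(t'/t)\le\Delta$. ∎

**Remark (the diameter can exceed $\Delta$).** Take a smooth $f$ with values in $[1,\chi L]$, equal to $1$ on one curve of $\mathcal W^s(\delta)$ and to $\chi L$ on another. Let $g=1+\chi L-f$. If $A\ge2L$ and $c$ is large, both functions lie in $\mathcal C_{\chi c,\chi A,\chi L}(\delta)$. Testing $tf\preceq g\preceq t'f$ on the two curves gives $t'/t\ge(\chi L)^2$. So their distance is at least $2\log(\chi L)$, which exceeds $\Delta$ when $L$ is large.
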